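\documentclass[prd,aps,reprint,10pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mh}{m_{\rm hid}}
\newcommand{\mv}{m_{\rm vis}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A sharp bound on the probability that the lightest visible-sector\\ supersymmetric particle is stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lightest supersymmetric particle of the visible sector (LVSP) has been argued to decay in string/$M$-theory because nothing prevents a hidden state from being lighter. We prove a quantitative version of this claim. Take any number of unbroken hidden $U(1)$'s whose gauge kinetic matrix is an {\em arbitrary} holomorphic function of $h$ moduli, and let the goldstino direction be uniformly distributed. Then all hidden gauginos are heavier than $m$ with probability at most $(1-m^2/M_*^2)^{h-1}$, where $M_*$ is the largest value that their root-mean-square mass can take. The bound is sharp and does not require the hidden sectors to be independent. For a neutralino LVSP we also bound the tree-level width from below, without expanding in the bino--photino mixing, and deduce a bound on the probability that it is long-lived.
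\end{abstract}

\maketitle

\noindent {\it \textbf{Introduction}}. A neutralino can be the dark matter only if it outlives the present universe. Within the minimal supersymmetric Standard Model (MSSM) this is ensured by R-parity. In a string compactification, however, R-parity protects only the lightest odd state of the whole theory. Acharya, Ellis, Kane, Nelson and Perry~\cite{AEKNP,AEKNP2} argued that the lightest visible superpartner (LVSP) is therefore likely to decay. They need a hidden sector, a portal such as kinetic mixing~\cite{Holdom,DKM}, and a hidden state lighter than the LVSP. The first two are found in explicit constructions. The third is supported only by the absence of a reason for it to fail.

The gauginos of hidden $U(1)$'s, or photini, are the natural candidates for that state. Decay rates into one photino were computed in~\cite{IRW}. Models with many were studied in~\cite{Photini,Shadow}, and~\cite{Photini} already anticipated on statistical grounds that some would be light. More recent work has treated the origin of the mixing and the cosmology of Ramond-Ramond photini~\cite{CIM,Photinoverse,Steiner}, as well as random kinetic matrices for dark photons~\cite{JM}. To our knowledge, no bound on the probability of a stable LVSP has been obtained for a general compactification.

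Counting hidden sectors cannot supply such a bound. If one modulus controls all the gauge couplings in the same way, the photini are degenerate, and an LVSP lighter than one of them is lighter than all. More generally their masses are correlated through shared moduli. One could postulate a random mass matrix, but the answer would then reflect the ensemble chosen. We instead leave the hidden gauge kinetic functions fixed and arbitrary. Our assumptions are the following:
\begin{enumerate}
\item There are $N$ unbroken hidden $U(1)$'s without light charged matter. Their gauginos get mass from the $F$-terms of $h\ge2$ moduli.
\item The direction of the vector $F\in\mathbb{C}^h$ is uniformly distributed.
\item The kinetic mixing with hypercharge is small and has a bounded probability density.
\end{enumerate}
From the first two we derive the existence of a light hidden state, with a sharp bound on the probability of failure (Theorem~\ref{mass}). The third is used only to bound the lifetime (Theorem~\ref{life}).\\

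\noindent {\it \textbf{Hidden Sectors and their Gaugino Masses}}. Abelian factors of the kind we need arise from Ramond-Ramond forms in Type~II theory and from the three-form in $M$-theory~\cite{Photini,CIM}. Let $f_{ab}$ be their gauge kinetic matrix and $G=\re f$. The canonically normalised photino mass matrix is~\cite{KL,BIM}
\begin{align}
M(F)=\tfrac12\,G^{-1/2}\,F^i\partial_i f\,G^{-1/2}.
\label{M}
\end{align}
It is complex symmetric, and the masses are its singular values. We call the smallest one $\mh$. The mass of the LVSP in the absence of mixing is $\mv$.

We hold fixed the point in moduli space and the norm $|F|^2=K_{i\bar\jmath}F^i\bar F^{\bar\jmath}$, which in Planck units is at most $3m_{3/2}^2$ when the vacuum energy vanishes. The direction of $F$ is the many-moduli version of the goldstino angle of~\cite{BIM}. Treating it as isotropic is in the spirit of~\cite{DD,MMW}, though here nothing else in the hidden sector is random. Averages over this direction are written $\langle\cdots\rangle$. The geometry enters our result through one scale,
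\begin{align}
M_*^2=\max_{\text{directions of }F}\ \frac1N\Tr M^\dagger M .
\end{align}
We assume $M_*>0$, since otherwise all photini are massless, and write $x_+=\max(x,0)$.

\begin{theorem}\label{mass}
For every complex-linear map $F\mapsto M(F)$ into $N\times N$ matrices and every $m>0$,
\begin{align}
\Prob(\mh\ge m)\le\left(1-\frac{m^2}{M_*^2}\right)_+^{h-1}.
\label{main}
\end{align}
Equality is attained for every $N$ and $h$.
\end{theorem}

The right-hand side therefore bounds the probability that the LVSP is both heavier than $m$ and kinematically protected, however $\mv$ is correlated with $F$. If $M$ is block diagonal, the theorem may be applied to any subset of the blocks.

To interpret the exponent, define the typical photino mass by $\bar M^2=\langle\Tr M^\dagger M\rangle/N$ and set $n=h\bar M^2/M_*^2$. Then (\ref{main}) gives
\begin{align}
\Prob(\mh\ge m)\le\exp\left[-\frac{h-1}{h}\,n\,\frac{m^2}{\bar M^2}\right].
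\label{neff}
\end{align}
The number $n$ is the trace of the Hermitian form $\Tr M^\dagger M$ on $\mathbb{C}^h$ divided by its largest eigenvalue. It counts the moduli which act on the photini with comparable strength, and it replaces the number of hidden sectors in the heuristic argument. For universal masses $n=1$. If each photino has its own modulus, with equal strength, then $n=N$. If $M$ is isotropic in the space of all symmetric matrices, then $n=N(N+1)/2$. We show below that all three cases saturate (\ref{main}).

The threshold $m$ can be eliminated. Suppose that $\Prob(\mv<m)\le m^2/\sigma^2$ for all $m$. This holds with $\sigma^2=\langle\mv^2\rangle$ if $\mv$ is the absolute value of a linear function of $F$, as for a pure gaugino. Let $X=(h-1)\sigma^2/M_*^2$ and assume $X>1$. Adding the two bounds at $m^2=\sigma^2\ln X/X$ gives
\begin{align}
\Prob(\mh\ge\mv)\le\frac{1+\ln X}{X}.
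\label{uncond}
\end{align}

Exact isotropy is not essential either. Consider another distribution of directions, with relative entropy $D$ with respect to the uniform one. If an event has probability $P'$ in the former and $P$ in the latter, coarse-graining to that event gives $D\ge P'\ln(1/P)-\ln2$. Hence
\begin{align}
\Prob{}'(\mh\ge m)\le\frac{(D+\ln 2)\,M_*^2}{(h-1)\,m^2}.
\label{entropy}
\end{align}

As an illustration, take the K\"ahler potential used for $G_2$ compactifications in~\cite{G2}, $K=-\sum_i\alpha_i\ln(T^i+\bar T^i)$ with $\alpha_i>0$ and $\sum_i\alpha_i=7$. Let $f=\sum_iT^iC_i$ with real positive semidefinite $C_i$. We borrow only this form, and not the stabilisation mechanism of~\cite{G2}. Put $y_i=F^i/(2\re T^i)$ and $W_i=(\re T^i)G^{-1/2}C_iG^{-1/2}$. Then $M=\sum_iy_iW_i$, $\sum_iW_i=1$ and $|F|^2=\sum_i\alpha_i|y_i|^2$. Because $\Tr W_iW_j\ge0$, we have $\Tr M^\dagger M\le\sum_i|y_i|^2\Tr W_i$, and so
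\begin{align}
M_*^2\le\frac{3\kappa}{7}\,m_{3/2}^2,\qquad
\kappa=\max_i\frac{7\Tr W_i}{N\alpha_i}.
\end{align}
Here $\kappa\ge1$ measures how unevenly the hidden gauge couplings draw on the moduli. For $h=100$, $\kappa=2$ and $m=m_{3/2}/3$, the bound (\ref{main}) is $(47/54)^{99}\simeq10^{-6}$, whatever the matrices $C_i$ are otherwise.\\

\noindent {\it \textbf{Proof of the Mass Bound}}. The law of the smallest singular value is known exactly for matrices with independent complex Gaussian entries~\cite{Edelman} and for their symmetric counterpart~\cite{Chen}. Our task is to show that no linear structure gives a heavier tail. The closest general result we know is Klartag's inequality for tubes around complex varieties~\cite{Klartag}. Applied to $\det M=0$, it gives the Gaussian bound (\ref{gauss}) below without the factor $N$. We obtain that factor by deforming the flat K\"ahler potential on the space of $F$-terms.

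Choose orthonormal coordinates $z\propto F$, scaled so that the sphere of interest is $|z|^2=NM_*^2$. Then
\begin{align}
Q(z)=|z|^2-\Tr M^\dagger M
\end{align}
is a positive semidefinite Hermitian form. Let $x_k$ be the eigenvalues of $M^\dagger M$ and $t=m^2$.

{\it Step 1: two derivatives.} For a smooth function $g$ put $q(x)=xg'(x)$ and $\Phi=\Tr g(M^\dagger M)$. Since $M$ is linear in $z$,
\begin{align}
\sum_iz_i\partial_i\Phi=\sum_kq(x_k).
\label{first}
\end{align}
At a given point, use unitary transformations on the left and right to make $M$ diagonal, and let $B$ be any matrix in the same bases. Write $q[x,y]=(q(x)-q(y))/(x-y)$, with $q[x,x]=q'(x)$. The standard formula for the derivative of a matrix function~\cite{Bhatia} gives
\begin{align}
&\partial_w\partial_{\bar w}\,\Phi(M+wB)\big|_{w=0}\nonumber\\
&\quad=\sum_{k,l}|B_{kl}|^2\left(g'(x_l)+x_k\,g'[x_k,x_l]\right)\nonumber\\
&\quad=\sum_{k,l}|B_{kl}|^2\,q[x_k,x_l].
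\label{second}
\end{align}

{\it Step 2: the deformed potential.} Fix $0<\delta<t$. Let $q$ be the convolution of $(x-t)_+$ with a smooth even probability density supported in $[-\delta,\delta]$. It is nondecreasing, vanishes near $x=0$, and obeys $q(x)\ge x-t$, with equality for $x\ge t+\delta$. Take $g(x)=\int_0^xq(y)\,dy/y$, and define
\begin{align}
U=\Phi+Q,\quad H_{ij}=\partial_i\bar\partial_jU,\quad \nu=\sum_iz_i\partial_iU .
\end{align}
By (\ref{first}) and (\ref{second}), $H\ge0$ and $\nu\ge|z|^2-Nt$ everywhere. On the set $S_\delta$ where all $x_k>t+\delta$, every $q[x_k,x_l]$ equals one, so
\begin{align}
H=1,\qquad\nu=|z|^2-Nt\qquad\text{on }S_\delta .
\label{onS}
\end{align}
This is where holomorphy matters. On $S_\delta$ the potential is $|z|^2-t\ln|\det M|^2$ plus a constant, and the logarithm shifts $\nu$ without changing the metric.

{\it Step 3: an invariant integral.} For every smooth, compactly supported $\varphi$ on $\mathbb{R}$,
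\begin{align}
\int\varphi(\nu)\det H\;d^{2h}z=\int\varphi(|z|^2)\,d^{2h}z .
\label{DH}
\end{align}
This is an instance of the Duistermaat--Heckman theorem~\cite{DH}. Since $H$ may be degenerate, we check it directly. Let $V=U-|z|^2$, and build $H$ and $\nu$ from $|z|^2+\lambda V$ with $0\le\lambda\le1$. The inequality $\nu\ge|z|^2-Nt$ persists, so all integrands are supported in a fixed ball. Invariance under $z\to e^{i\theta}z$ gives $\nu=|z|^2+\lambda\sum_j\bar z_j\bar\partial_jV$, and hence $\partial_i\nu=\sum_kH_{ik}\bar z_k$.

The cofactors $c_{ij}=\partial\det H/\partial H_{ij}$ satisfy
\begin{align}
\sum_iH_{ik}c_{ij}=\delta_{kj}\det H,\qquad\sum_i\partial_ic_{ij}=0 .
\end{align}
The second identity holds because $\partial_iH_{kl}$ is symmetric in $i,k$, while $\partial c_{ij}/\partial H_{kl}$ is antisymmetric. The $\lambda$-derivative of the left side of (\ref{DH}) is
\begin{align}
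\int\varphi'(\nu)\det H\sum_j\bar z_j\bar\partial_jV
+\int\varphi(\nu)\sum_{i,j}c_{ij}\,\partial_i\bar\partial_jV .
\end{align}
Integrating the second term by parts in $z_i$ turns it into minus the first. The integral is thus independent of $\lambda$, which proves (\ref{DH}).

{\it Step 4: conclusion.} Take $\varphi\ge0$. Since $\det H\ge0$, we may discard the complement of $S_\delta$ on the left of (\ref{DH}), use (\ref{onS}), and let $\delta\to0$. Let $P(R)$ be the fraction of the sphere $|z|^2=R$ on which all $x_k>t$. We obtain
\begin{align}
&\int_0^\infty\varphi(R-Nt)\,P(R)\,R^{h-1}dR\nonumber\\
&\qquad\le\int_0^\infty\varphi(R-Nt)\,(R-Nt)_+^{h-1}dR .
\end{align}
Thus $P(R)\le(1-Nt/R)_+^{h-1}$ for almost every $R$. By homogeneity $P$ is nondecreasing, so this holds for every $R$. Setting $R=NM_*^2$ gives (\ref{main}), where continuity of the bound in $m$ allows $\mh>m$ to be replaced by $\mh\ge m$.

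For the cases of equality, recall that the numbers $|z_i|^2/R$ are uniformly distributed on a simplex. Any given $r$ of them all exceed $y$ with probability $(1-ry)_+^{h-1}$. So equality holds when $M$ is $z_1$ times the identity, for all $N$ and $h$, and when $M\propto\mathrm{diag}(z_1,\dots,z_N)$. On the space of all symmetric matrices, Lebesgue measure induces $\prod_{k<l}|x_k-x_l|\prod_kdx_k$~\cite{Chen}. This is invariant under $x_k\to x_k+t$, which again gives equality. \hfill$\square$

Averaging over $R$ shows that for standard complex Gaussian $z$, and any linear $M$ with $\Tr M^\dagger M\le|z|^2$,
\begin{align}
\Prob(\mh^2>t)\le e^{-Nt}.
\label{gauss}
\end{align}
The right side is Edelman's law~\cite{Edelman}, which is therefore extremal among all such matrices. The phases of $F$ cannot be dispensed with. For $M=\left(\begin{smallmatrix}F_1&F_2\\F_2&-F_1\end{smallmatrix}\right)$ and {\em real} $F$, both masses always equal $M_*$.\\

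\noindent {\it \textbf{The Kinetic Mixing Portal}}. Let $f_Y$ be the vector of mixed gauge kinetic functions $f_{aY}$. Shifting the hidden vector multiplets by $-G^{-1}(\re f_Y)V_Y$ removes the kinetic mixing and decouples the hidden photons. It leaves a mass mixing $b$ between the bino and the photini,
\begin{align}
b&=\xi-M\epsilon,\qquad\epsilon=g'G^{-1/2}\re f_Y,\nonumber\\
\xi&=\tfrac12\,g'G^{-1/2}F^i\partial_if_Y,
\label{b}
\end{align}
where $g'$ is the physical hypercharge coupling. As noted in~\cite{Photini}, $b$ can vanish although $\epsilon$ does not. Even when $b\neq0$, it might miss the light states. We must bound the probability of such accidents.

For each direction of $F$ choose a unit vector $u$ with $Mu=\mh u^*$, which exists by Takagi's factorisation. The relevant coupling is $\omega=b^Tu$. Assumption 3 takes the following form. The vector $\epsilon\in\mathbb{R}^N$ is independent of $F$, and its component along any unit vector has density at most $1/\epsilon_0$. Independent Gaussian entries of width $\epsilon_0/\sqrt{2\pi}$ and arbitrary means are an example. The function $\xi(F)$ is arbitrary and may vanish.

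For $\xi=0$ a massless photino decouples, so we also need $\mh$ not to be too small. Let $\rho$ be a constant such that, for almost every $F$,
\begin{align}
\left\langle|u(F)^TM(F')\,u(F)|^2\right\rangle_{F'}\ge\rho^2 .
\label{rho}
\end{align}
It measures how strongly the lightest mass responds to the moduli. In the first two examples after (\ref{neff}) one may take $\rho=\bar M$, and in the third $\rho^2=2\bar M^2/(N+1)$.

\begin{lemma}\label{portal}
If $\rho>0$, then for every $\omega_0>0$
\begin{align}
\Prob(|\omega|\le\omega_0)\le\frac{8\sqrt{2N}\,\omega_0}{\rho\,\epsilon_0}.
\end{align}
\end{lemma}

\noindent{\it Proof.} We begin with a bound of Wegner's type~\cite{Wegner}. Let $F$ temporarily be a multiple of a standard complex Gaussian vector $z$, with the same mean square $|F|^2$ as before. Take $g(x)=\ln(x+\eta^2)$, so that $q(x)=x/(x+\eta^2)$. Gaussian integration by parts and (\ref{first}) give
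\begin{align}
\mathbb{E}\sum_i\partial_i\bar\partial_i\Phi=\mathbb{E}\sum_kq(x_k)\le N .
\end{align}
All terms in (\ref{second}) are nonnegative, and we keep only the diagonal one belonging to $u$. By (\ref{rho}), $\sum_i\partial_i\bar\partial_i\Phi\ge\rho^2q'(\mh^2)$. This is at least $\rho^2/4\eta^2$ when $\mh\le\eta$. Hence $\Prob(\mh\le\eta)\le4N\eta^2/\rho^2$, and
\begin{align}
\mathbb{E}\,\frac1{\mh}\le\int_0^\infty\min\Big(1,\frac{4N\eta^2}{\rho^2}\Big)\frac{d\eta}{\eta^2}=\frac{4\sqrt N}{\rho}.
\label{inv}
\end{align}
The radius and direction of $z$ are independent, and $\mathbb{E}|z|^{-1}\ge(\mathbb{E}|z|^2)^{-1/2}$. By homogeneity, (\ref{inv}) therefore holds on the original sphere as well.

Now fix $F$. From (\ref{b}), $\omega=\xi^Tu-\mh\,\epsilon^Tu^*$. Either the real or the imaginary part of $u$ has norm at least $1/\sqrt2$. So $|\omega|\le\omega_0$ confines one component of $\epsilon$ to an interval of length at most $2\sqrt2\,\omega_0/\mh$. This has probability at most $2\sqrt2\,\omega_0/(\mh\epsilon_0)$. Averaging over $F$ with (\ref{inv}) completes the proof. \hfill$\square$\\

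\noindent {\it \textbf{The Decay Mode}}. We now take the LVSP to be a neutralino and work at tree level. The photino spectrum may be dense, so we avoid perturbation theory in $b$. The full mass matrix is
\begin{align}
\cN=\begin{pmatrix}\cN_0&e_Bb^T\\ b\,e_B^T&M\end{pmatrix},
\end{align}
where $\cN_0$ is the MSSM neutralino matrix in the conventions of~\cite{Martin} and $e_B$ is the bino direction. We choose phases so that $\mu>0$, and allow complex $M_1$ and $M_2$. The mass eigenstates form an orthonormal basis with $\cN\psi^k=m_k\psi^{k*}$ and $m_k\ge0$. Their components are $(\psi_B,\psi_W,\psi_d,\psi_u,\psi_{\rm hid})$.

Fix a mass gap $\Delta\ge2m_Z$, and suppose that $|b|\le\Delta/4$. The mixing moves each mass by at most $|b|$. By an LVSP state we therefore mean any exact eigenstate $\chi$ with $|m_\chi-\mv|\le\Delta/4$. Let $Z_H=|\psi^\chi_d|^2+|\psi^\chi_u|^2$ be its higgsino fraction, and define
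\begin{align}
\Omega=\frac{g'^2Z_H\cos^22\beta\;\Delta^3}{\mu^2\,|M_1|^2}.
\end{align}

\begin{lemma}\label{width}
If $|b|\le\Delta/4$ and $\mh\le\mv-2\Delta$, the width of every LVSP state satisfies
\begin{align}
\Gamma_\chi\ge3.5\times10^{-6}\;\Omega\,|\omega|^2 .
\end{align}
\end{lemma}

\noindent{\it Proof.} We may assume $\cos2\beta\ne0$. Call an eigenstate light if $m_k\le\mv-3\Delta/2$. We show that the light states feel the portal, that this gives them a zino component, and that a zino component implies a coupling to $\chi Z$.

{\it (i)} Let $\hat u=(0,0,0,0,u)$, so that $\cN\hat u=\mh\hat u^*+\omega e_B$. The overlaps $d_k=\psi^{k\dagger}\hat u$ then obey
\begin{align}
m_kd_k-\mh d_k^*=\omega\,\psi^k_B .
\end{align}
For a state that is not light, $m_k-\mh>\Delta/2$, so the sum of $|d_k|^2$ over these states is at most $4|\omega|^2/\Delta^2$. By the Cauchy--Schwarz inequality, they contribute at most $2|\omega||b|/\Delta\le|\omega|/2$ to the expansion $\omega=\sum_kd_k\,b^T\psi^k_{\rm hid}$. The light states must supply the rest, and $\sum_k|d_k|^2=1$. Therefore
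\begin{align}
\sum_{\rm light}|b^T\psi^k_{\rm hid}|^2\ge\tfrac14|\omega|^2 .
\label{sum}
\end{align}

{\it (ii)} For any eigenstate put $a=s_W\psi_B-c_W\psi_W$ and $J=m_Z(s_\beta\psi_u-c_\beta\psi_d)$. The visible rows of the eigenvalue equation read
\begin{align}
M_1\psi_B+s_WJ+b^T\psi_{\rm hid}&=m_k\psi_B^*,\nonumber\\
M_2\psi_W-c_WJ&=m_k\psi_W^*,\nonumber\\
-c_\beta m_Za-\mu\psi_u&=m_k\psi_d^*,\nonumber\\
s_\beta m_Za-\mu\psi_d&=m_k\psi_u^* .
\label{rows}
\end{align}
The last two are solved by $a=(\mu^2-m_k^2)p$ and
\begin{align}
\psi_u&=-m_Z(\mu c_\beta\,p+m_ks_\beta\,p^*),\nonumber\\
\psi_d&=m_Z(\mu s_\beta\,p+m_kc_\beta\,p^*),
\label{p}
\end{align}
for some $p\in\mathbb{C}$. This includes $m_k=\mu$, where the equations force $a=0$ and $\psi_d=-\psi_u^*$, and $p\mapsto\psi_u$ is invertible. The higgsino part of $\psi$ thus has norm at most $m_Z(\mu+m_k)|p|$.

Acting with $\cN_0$ on $(0,0,s_\beta,c_\beta)$ and on the two gaugino directions shows that $\mv\le\mu$ and $\mv\le|M_{1,2}|+m_Z$. A light state therefore has $\mu-m_k\ge3\Delta/2\ge3m_Z$ and $|M_{1,2}|-m_k\ge2m_Z$. It follows from (\ref{p}) that $|J|\le m_Z|a|/3$. The wino row then gives $|\psi_W|\le|a|/6$, so $s_W|\psi_B|\le7|a|/6$. Finally, the bino row gives $|b^T\psi_{\rm hid}|\le7|M_1||a|/(3s_W)$. With (\ref{sum}),
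\begin{align}
\sum_{\rm light}|a_k|^2\ge\frac{9s_W^2\,|\omega|^2}{196\,|M_1|^2}.
\label{zino}
\end{align}

{\it (iii)} The $\chi\,\psi^kZ$ coupling is $(g_2/c_W)O_k$, where $g_2$ is the weak coupling. Substituting (\ref{p}), the terms proportional to $s_\beta c_\beta$ cancel:
\begin{align}
2O_k&=\psi_u^{\chi*}\psi_u^k-\psi_d^{\chi*}\psi_d^k\nonumber\\
&=m_Z^2\cos2\beta\left(\mu^2p_\chi^*p_k-m_\chi m_k\,p_\chi p_k^*\right).
\end{align}
For a light state, $m_\chi\le\mu+\Delta/4\le\mu+(\mu-m_k)/6$. This implies $\mu^2-m_\chi m_k\ge\frac56\mu(\mu-m_k)$ and $\mu+m_\chi\le\frac{13}6\mu$. We also have $|p_\chi|\ge\sqrt{Z_H}/[m_Z(\mu+m_\chi)]$ and $|p_k|\ge|a_k|/[2\mu(\mu-m_k)]$. Together these give
\begin{align}
|O_k|\ge\frac{m_Z|\cos2\beta|\sqrt{Z_H}}{12\,\mu}\,|a_k| .
\label{O}
\end{align}

{\it (iv)} Let $m_\pm=m_\chi\pm m_k$, $r=m_k^2/m_\chi^2$, $r_Z=m_Z^2/m_\chi^2$ and $v=246$~GeV. The standard width for $\chi\to\psi^kZ$ is~\cite{DHM}
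\begin{align}
\Gamma_k={}&\frac{m_Z^2\sqrt{(m_+^2-m_Z^2)(m_-^2-m_Z^2)}}{4\pi v^2m_\chi}\,\Big\{6\sqrt r\,\re O_k^2\nonumber\\
&+|O_k|^2\Big[1+r-2r_Z+\frac{(1-r)^2}{r_Z}\Big]\Big\}.
\end{align}
With $\re O_k^2\ge-|O_k|^2$, the braces are at least
\begin{align}
|O_k|^2\,\frac{(m_-^2-m_Z^2)(m_+^2+2m_Z^2)}{m_\chi^2m_Z^2}.
\end{align}
A light state has $m_+\ge m_\chi\ge m_-\ge\Delta\ge2m_Z$, so $\Gamma_k\ge9|O_k|^2\Delta^3/(64\pi v^2)$. Sum over light states, using (\ref{zino}), (\ref{O}) and $m_Zs_W=g'v/2$. The coefficient of $\Omega|\omega|^2$ is $81/(4\cdot64\cdot144\cdot196\,\pi)>3.5\times10^{-6}$. Other channels only increase the width. \hfill$\square$

We can now combine the three ingredients. The MSSM parameters may depend on $F$ and $\epsilon$ in any way.

\begin{theorem}\label{life}
Fix $\Delta\ge2m_Z$, $m>2\Delta$ and $\Omega_0>0$, and let $\rho>0$. Consider the event that $|b|\le\Delta/4$, that $\mv\ge m$, and that some LVSP state with $\Omega\ge\Omega_0$ has a tree-level lifetime longer than $\tau$. Its probability is at most
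\begin{align}
\left(1-\frac{(m-2\Delta)^2}{M_*^2}\right)_+^{h-1}+\sqrt{\frac{\tau_0}{\tau}}\,,
\label{final}
\end{align}
where $\tau_0=4\times10^7\,N/(\Omega_0\,\rho^2\epsilon_0^2)$.
\end{theorem}

\noindent{\it Proof.} The first term bounds the probability that $\mh>m-2\Delta$, by Theorem~\ref{mass}. Otherwise Lemma~\ref{width} applies, and the event requires $|\omega|^{-2}>3.5\times10^{-6}\,\Omega_0\tau$. Lemma~\ref{portal} bounds the probability of this by the second term, since $128/(3.5\times10^{-6})<4\times10^7$. \hfill$\square$

For a higgsino-like LVSP, take $m=1.1$~TeV and $\Delta=200$~GeV. If $\mu\le1.2$~TeV, $|M_1|\le3$~TeV and $Z_H\cos^22\beta\ge0.7$, then $\Omega\ge5\times10^{-8}~{\rm GeV}^{-1}$. For $N=100$ and $\rho=100$~GeV this gives
\begin{align}
\tau_0\simeq5\times10^{-6}~{\rm s}\times\left(\frac{10^{-3}}{\epsilon_0}\right)^2 .
\end{align}
Let $\tau=4\times10^{17}$~s, the age of the universe, and take $h=100$ and $M_*=2$~TeV. Then (\ref{final}) is below $3\times10^{-6}$ for all $\epsilon_0\ge10^{-8}$, which is the bottom of the range quoted in~\cite{AEKNP} for large-volume compactifications. The second term remains below one percent down to $\epsilon_0=4\times10^{-13}$. Bino-like and wino-like states are covered as well, with $\Omega$ reduced by their small higgsino fraction.\\

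\noindent {\it \textbf{Summary}}. We have derived the hypothesis on which the instability of the LVSP rests, namely that some hidden state is lighter. For any gauge kinetic functions and an isotropic goldstino direction, the probability that no photino is lighter than $m$ obeys the sharp bound (\ref{main}). It falls exponentially with the number of moduli that act on the hidden sectors with comparable strength. For a neutralino, (\ref{final}) turns this into a bound on the lifetime. Both results hold geometry by geometry, so they can be averaged over any ensemble of compactifications that satisfies our assumptions.

These assumptions are statistical, and we have not derived them from moduli stabilisation. The mass bound is informative for $m\gtrsim M_*/\sqrt h$. The lifetime bound is a tree-level statement for $|b|\le\Delta/4$, and it becomes empty at $\tan\beta=1$ or when $\epsilon_0\rho$ is extremely small. We have not addressed the relic abundance of the photini, which is discussed in~\cite{IRW,Photini,Photinoverse}.

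The bounds also show how a neutralino could still be the dark matter in a theory with many hidden $U(1)$'s. Their masses could be governed by few moduli, so that $n$ is small. The LVSP could be much lighter than a typical photino, or the portal could be nearly closed. Failing these, moduli stabilisation has to favour special goldstino directions, and (\ref{entropy}) gives a lower bound on the strength of that preference.

\end{document}
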